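\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\tm}{\widetilde\mu}

\begin{document}

\title[A direct proof of the slow divergence criterion]{A direct proof of the slow divergence criterion for canard cycles of non-linear regularizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Maesschalck, Huzak and Perez proved that the limit cycles born from canard cycles of a non-linearly regularized piecewise smooth vector field are governed by the slow divergence integral. A zero of multiplicity $k$ allows at most $k+1$ limit cycles, and $k$ simple zeros give $k+1$ hyperbolic ones along a smooth control function. We give a short, self-contained proof of this theorem, including the smoothness of the control function at $\eps=0$. With the slow variable as time, the motion along each branch of the critical curve obeys a scalar equation that contracts uniformly down to the height of the turning point. One Gronwall estimate then replaces center manifolds, smooth normal forms and the analysis of corners.
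\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

Smoothing a planar piecewise smooth vector field near a fold-fold singularity can create limit cycles. For linear regularizations this was analyzed in \cite{BLS,KH}. In \cite{DMHP}, De Maesschalck, Huzak and Perez considered the non-linear regularizations of \cite{NJ}, for which a slow-fast Hopf point can occur inside the regularization stripe. They studied canard cycles that pass through this point and leave the stripe on both sides (the \emph{terminal case}). Their main theorem \cite[Section 5.3]{DMHP} has two parts, both in terms of the slow divergence integral $J$. If $J$ has a zero of multiplicity $k$, then the corresponding canard cycle produces at most $k+1$ limit cycles. If $J$ has $k$ simple zeros, then there are $k+1$ hyperbolic limit cycles when the breaking parameter is a suitable smooth function of the other parameters.

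The proof in \cite{DMHP} blows up the switching line and composes five transition maps on each side. Two of them pass semi-hyperbolic corners and are quoted from earlier work such as \cite{GS,HK}. The last one is given by the structure theorem of De Maesschalck and Dumortier \cite[Theorem 4]{DMD}. That theorem carries most of the difficulty, and it rests on family blow-up, center manifolds and $C^k$ normal forms (see also \cite{DR,DMDR}). The recent papers \cite{HP,HKPS} on related regularizations rely on the same theory.

Our purpose is to prove the main theorem of \cite{DMHP}, which is Theorem \ref{thm-main} below, without these tools. The idea can be seen in the example
\[
\dot x=y-x^2,\qquad \dot y=-\eps^2x .
\]
Let $u=x^2-y$ be the depth below the critical curve. On either side of the turning point,
\[
\eps^2\frac{du}{dy}=2u-\eps^2 .
\]
This equation has no singularity at $y=0$. The solution with $u(w)=\eta$ satisfies $u(0)=\eps^2/2+(\eta-\eps^2/2)e^{-2w/\eps^2}$, and $-2w$ is the slow divergence integral from height $w$ to the turning point. In general the coefficient $2$ becomes a function that stays between two positive constants, so the equation still contracts uniformly. A single estimate (Lemma \ref{lem-gronwall}) then gives the two facts that are needed. The exponent converges to the slow divergence integral with all its derivatives, and the transition map is smooth up to $\eps=0$.

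All other passages are regular. In particular the corners need no analysis, because outside the stripe the regularization equals one of the two given smooth fields. This uses that transition functions are constant outside $[-1,1]$, as they are in \cite{DMHP}. Beyond calculus, we use only the basic theory of differential equations in the plane and the Arzel\`a--Ascoli theorem.

Several ingredients are not new. The difference map, the use of Rolle's theorem, and the extra cycle obtained by closing one prescribed orbit come from \cite{Dum,DMH,HK,DMHP}. The rescaling at the turning point and the Gaussian integral that measures the splitting are standard \cite{DR,KS}. Taking the height as independent variable is classical for Li\'enard equations. Chen, Chen and Xiao \cite{CCX} recently used it to obtain the slow divergence integral from the multipliers of periodic orbits in quintic Li\'enard systems. Schurov \cite{Sch} estimated derivatives of Poincar\'e maps near canards through the variational equation. Our contribution is Lemma \ref{lem-slow}, which controls derivatives of every order, and the resulting proof. We do not treat the dodging case of \cite[Section 6]{DMHP}.

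Section \ref{sec-prelim} recalls the regularizations and states an application, Theorem \ref{thm-many}. Section \ref{sec-candidates} lists the assumptions and describes the canard cycles. Both theorems are proved in Section \ref{sec-terminal}.

\section{Preliminary definitions and results}\label{sec-prelim}

\subsection{Continuous combinations and regularizations}
Smooth means $C^\infty$. As in \cite{DMHP}, we consider the \emph{continuous combination}
\begin{equation}\label{eq-comb}
\widetilde Z_\mu(\lambda,x,y)=\big(y-\lambda^2+A_\mu(\lambda,x),\ \alpha-\lambda+B_\mu(\lambda,x,y)\big),\qquad \mu=(\alpha,\tm).
\end{equation}
Here $A$ and $B$ are smooth in all variables and parameters, and near the origin
\[
A_\mu=O\big(|(\lambda,x)|^3\big),\qquad B_\mu=O\big(|(\lambda,x)|^2+|y|\big).
\]
The associated piecewise smooth field is $X_\mu=\widetilde Z_\mu(1,\cdot,\cdot)$ to the right of the switching line $\Sigma=\{x=0\}$ and $Y_\mu=\widetilde Z_\mu(-1,\cdot,\cdot)$ to the left.

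A \emph{transition function} is a smooth $\varphi:\mathbb R\to\mathbb R$ equal to $-1$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. It is \emph{monotonic} if $\varphi'>0$ on $(-1,1)$. We scale $\alpha=\eps\ta$, write $p=(\eps,\ta,\tm)$, and study the \emph{non-linear regularization}
\begin{equation}\label{eq-reg}
Z_p(x,y)=\widetilde Z_{(\eps\ta,\tm)}\big(\varphi(x/\eps^2),x,y\big)
\end{equation}
for $\eps>0$ and $p$ close to $p_0=(0,0,\tm_0)$. We put $\mu_0=(0,\tm_0)$.

\subsection{Statement of results}
The main result, Theorem \ref{thm-main}, is stated in Section \ref{sec-difference}, once the slow divergence integral is available. It has the following consequence.

\begin{mtheorem}\label{thm-many}
Suppose that $\mu=\alpha$ and that $A_0(\lambda,0)$ and $B_0(\lambda,0,y)$ vanish identically. Given $k\ge1$, one can find a monotonic transition function $\varphi$ and a continuous function $\alpha(\eps)$, $0\le\eps\le\eps_k$, such that $\widetilde Z_{\alpha(\eps)}(\varphi(x/\eps),x,y)$ has at least $k+1$ hyperbolic limit cycles for $0<\eps\le\eps_k$. These cycles do not shrink to $\Sigma$ as $\eps\to0$.
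\end{mtheorem}

This covers the two piecewise linear examples of \cite[Sections 5.4 and 5.5]{DMHP}, a non-smooth center and a non-smooth focus of codimension $1$, which are given by
\[
(y-\lambda^2,\ \alpha-\lambda)\qquad\text{and}\qquad
\Big(y-\lambda^2-\tfrac{\alpha-x}{2}\lambda^3-\tfrac{\alpha+x}{2}\lambda^4,\ \alpha-\lambda-x\lambda^2\Big).
\]
For the focus, the cycles found in \cite{DMHP} shrink to $\Sigma$, and the existence of large ones is only conjectured there.

\section{Candidates for limit cycles}\label{sec-candidates}

After the substitution $x=\eps^2x_2$ and multiplication by $\eps^2$, the field \eqref{eq-reg} becomes
\begin{equation}\label{eq-stripe}
\dot x_2=y-f(x_2,p),\qquad \dot y=\eps^2g(x_2,y,p),
\end{equation}
where, with $\mu=(\eps\ta,\tm)$,
\[
f=\varphi(x_2)^2-A_\mu(\varphi(x_2),\eps^2x_2),\qquad
g=\eps\ta-\varphi(x_2)+B_\mu(\varphi(x_2),\eps^2x_2,y).
\]
Let $F(x_2)=f(x_2,p_0)$ and $G(x_2)=g(x_2,F(x_2),p_0)$. For $p=p_0$ the graph $y=F(x_2)$ is the \emph{critical curve}, and the other orbits of \eqref{eq-stripe}, the \emph{fast orbits}, are horizontal. We keep the assumptions of \cite{DMHP}, in which $0<M_1,M_2<1$:
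\begin{itemize}
\item[\textbf{(A0)}] $\varphi(0)=0$ and $\varphi'(0)>0$;
\item[\textbf{(A1)}] $F(\pm1)>0$;
\item[\textbf{(A2)}] $F'(x_2)/x_2>0$ on $[-M_1,M_2]$;
\item[\textbf{(A3)}] $G(x_2)/x_2<0$ on $[-M_1,M_2]$.
\end{itemize}
The quotients are extended smoothly to $x_2=0$.

The terminal case is the situation in which the following holds for all $y$ in an open interval $S_0$.
\begin{itemize}
\item[(i)] The fast orbit at height $y$ crosses the stripe, that is, $y>F$ on $[-1,1]$.
\item[(ii)] The forward orbit of $X_{\mu_0}$ from $(0,y)$ first returns to $\Sigma$ at a height $\xi^+(y)\in(0,F(1))$. The backward orbit of $Y_{\mu_0}$ first returns at a height $\xi^-(y)\in(0,F(-1))$.
\item[(iii)] The fast orbit through $(x_2,y)=(\pm1,\xi^\pm(y))$, followed forward for $+$ and backward for $-$, tends to a point of the critical curve with abscissa $x_2^\pm(y)$, and $-M_1\le x_2^-(y)<0<x_2^+(y)\le M_2$.
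\end{itemize}
These orbits and the arc of the critical curve over $[x_2^-(y),x_2^+(y)]$ form the \emph{canard cycle} $\Upsilon^y$. As in \cite{DMHP}, Hausdorff distances to $\Upsilon^y$ are measured after $\Sigma$ has been blown up to the half-cylinder $-\infty\le x_2\le\infty$. We need this space only to interpret the statement.

The \emph{slow divergence integral} of $\Upsilon^y$, at $\tm=\tm_0$, is
\[
J(y)=J^+(y)-J^-(y),\qquad J^\pm(y)=\int_0^{x_2^\pm(y)}\frac{F'(s)^2}{G(s)}\,ds .
\]
Let $m_0^\pm(s)>0$ be the value of $-F'/G$ at the point of height $s$ on the branch $\pm x_2>0$. Then
\begin{equation}\label{eq-J}
J^\pm(y)=-\int_0^{\xi^\pm(y)}m_0^\pm(s)\,ds .
\end{equation}
On $\Sigma$ the first component of $X_{\mu_0}$ is $y-F(1)$, and that of $Y_{\mu_0}$ is $y-F(-1)$. So the arcs in (ii) meet $\Sigma$ transversally, in opposite directions at their two ends. Hence $(\xi^\pm)'<0$, and \emph{both $J^+$ and $J^-$ are strictly increasing}.

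\section{Analysis of the terminal case}\label{sec-terminal}

Fix a compact interval $K\subset S_0$. After enlarging $M_1$ and $M_2$ slightly, we may assume that $x_2^\pm(K)\subset(-M_1,M_2)$. The parameter $p$ ranges over a small box around $p_0$, with $\eps>0$, and all estimates are uniform in $p$. The sign $+$ refers to the right side in forward time and the sign $-$ to the left side in backward time. The two sides are treated together, and we often omit the sign.

\subsection{The height as independent variable}
For every $p$ we have $f(0,p)=f_{x_2}(0,p)=0$ and $g(0,0,p)=\eps\ta$. By (A2), $r=x_2\sqrt{f/x_2^2}$ is a smooth coordinate on $[-M_1,M_2]$, with $f=r^2$ and $r'=dr/dx_2>0$. Put $u=r^2-y$ and divide \eqref{eq-stripe} by $r'$. Taylor's formula for $g/r'$ in the variables $(r,u)$ gives
\begin{equation}\label{eq-ru}
\dot r=-u,\qquad \dot y=\eps^2\big(a\eps\ta-br+cu\big),
\end{equation}
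with smooth functions $a(p)>0$, $b(r,p)$ and $c(r,u,p)$. At $p=p_0$ we have $b=-2G/F'$, which is positive by (A2) and (A3). Thus $2/b(\pm\sqrt y,p_0)=m_0^\pm(y)$.

With $y$ as time and $r=\pm\sqrt{y+u}$, system \eqref{eq-ru} becomes
\begin{equation}\label{eq-scalar}
\eps^2\frac{du}{dy}=mu-\eps^2,\qquad m=\frac{2}{b-(a\eps\ta+cu)/r}.
\end{equation}
For $y\ge0$ and $u>0$ we have $u\le r^2$ and $u\,\partial_ur=u/(2r)$. Therefore, as long as $\theta=(|\eps\ta|+u)/|r|$ is small,
\begin{equation}\label{eq-theta}
m=\frac2b+O(\theta),\qquad \partial_u(mu)=\frac2b+O(\theta).
\end{equation}

Choose constants with $0<m_1<2/b(r,p_0)<m_2$ for all $r$ in the coordinate range. Let $W=W^\pm\subset(0,\infty)$ be a compact interval slightly larger than $\xi^\pm(K)$, and let
\[
D=\{(y,u):\ 0\le y\le\max W,\ \ \eps^2/m_2\le u\le\eta\}.
\]
On $D$ we have $|r|\ge\sqrt u$, so $\theta\le\sqrt{m_2}\,|\ta|+\sqrt\eta$. We fix $\eta>0$ small and then shrink the box around $p_0$. Then $D$ lies in the coordinate range and
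\begin{equation}\label{eq-m}
m_1<m<m_2,\qquad m_1<\partial_u(mu)<m_2\qquad\text{on }D.
\end{equation}
In particular $\dot y=-2\eps^2r/m$ has the sign of $-r$ on $D$. So the height decreases along forward orbits on the right and along backward orbits on the left.

\subsection{Sections and transitions}
On each side we follow the orbit from $\sigma_0=\{x_2=0,\ y\in K\}$ through the sections
\[
\sigma_1^\pm=\{u=\eta,\ \pm r>0\},\qquad \sigma_2^\pm=\{y=0,\ \pm r>0\},\qquad \sigma_3=\{r=0,\ y<0\}.
\]
We parametrize $\sigma_0$ and $\sigma_1^\pm$ by the height, and $\sigma_2^\pm$ and $\sigma_3$ by $v=u/\eps^2$. Only the second transition is singular.

\begin{lemma}\label{lem-outer}
The transition $w^\pm(y,p)$ from $\sigma_0$ to $\sigma_1^\pm$ is smooth up to $\eps=0$, and $w^\pm(y,p_0)=\xi^\pm(y)$.
\end{lemma}

\begin{proof}
Consider the right side. By (i) and (iii), the passages from $\sigma_0$ to $\{x_2=1\}$, and from $\{x_2=1\}$ back to $\sigma_1^+$, are regular transitions of \eqref{eq-stripe} between transverse sections. They preserve the height when $\eps=0$. Between them the orbit lies in $\{x\ge\eps^2\}$, where $Z_p=X_{(\eps\ta,\tm)}$. In the original coordinates, both this field and the line $x=\eps^2$ depend smoothly on $p$, and at $p_0$ the arc in (ii) meets the line transversally. So the middle passage is smooth too, and equals $\xi^+$ at $p_0$. The left side is the same in backward time.
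\end{proof}

For the second transition we use the following form of Gronwall's inequality. In it, all bounds are uniform in the parameter $q$.

\begin{lemma}\label{lem-gronwall}
Let $z(t,q)$, $0\le t\le T(q)$, be a smooth family of solutions of a smooth scalar equation $z_t=H(t,z,q)$. Suppose that $H_z\ge\kappa-1/(1+t)$ along these solutions, with $\kappa>0$. Let $\partial^\beta$, $|\beta|\ge1$, denote derivatives at fixed $t$ with respect to some chosen components of $q$.
\begin{itemize}
\item[\textbf{(a)}] Suppose that each derivative of $H$ in $z$ and these components is bounded along the solutions, and that each $\partial^\beta z$ is bounded at $t=T$. Then each $\partial^\beta z$ is bounded on $[0,T]$.
\item[\textbf{(b)}] The same holds if ``bounded'' is replaced throughout by ``bounded by $C(1+t)^N$'', where $C$ and $N$ may depend on the derivative.
\end{itemize}
\end{lemma}

\begin{proof}
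We use induction on $|\beta|$. The function $\zeta=\partial^\beta z$ solves $\zeta_t=H_z\zeta+\mathcal R$, where $\mathcal R$ is a polynomial in derivatives of $H$ and in derivatives of $z$ of lower order. Hence $|\mathcal R(s)|\le C(1+s)^N$ and $|\zeta(T)|\le C(1+T)^N$, with $N=0$ in case (a). Now
\[
\zeta(t)=E(t,T)\zeta(T)-\int_t^TE(t,s)\mathcal R(s)\,ds,\qquad
E(t,s)=e^{-\int_t^sH_z}\le\frac{1+s}{1+t}\,e^{-\kappa(s-t)} .
\]
Since $1+s\le(1+t)(1+s-t)$ for $s\ge t$, we have
\[
E(t,s)(1+s)^N\le(1+t)^N(1+s-t)^{N+1}e^{-\kappa(s-t)}.
\]
It follows that $|\zeta(t)|\le C'(1+t)^N$.
\end{proof}

\begin{lemma}\label{lem-slow}
For $w\in W$, let $u(y)$ be the solution of \eqref{eq-scalar} with $u(w)=\eta$.
\begin{itemize}
\item[\textbf{(a)}] The solution stays in $D$ for $0\le y\le w$, and
\begin{equation}\label{eq-bound}
\eps^2/m_2\le u(y)\le\eps^2/m_1+\eta\,e^{-m_1(w-y)/\eps^2}.
\end{equation}
So the transition $V^\pm(w,p)=u(0)/\eps^2$ from $\sigma_1^\pm$ to $\sigma_2^\pm$ takes values in $[1/m_2,2/m_1]$.
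\item[\textbf{(b)}] We have $\partial_wV^\pm<0$ and, for every $n$,
\[
\eps^2\log|\partial_wV^\pm|\longrightarrow-\int_0^wm_0^\pm(s)\,ds\quad\text{in $C^n(W)$ as $p\to p_0$}.
\]
\item[\textbf{(c)}] The function $V^\pm$ is smooth in $(w,p)$ up to $\eps=0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Item (a).} Write the equation as $-\eps^2du/dy=\eps^2-mu$. By \eqref{eq-m}, the right-hand side is positive at $u=\eps^2/m_2$, negative at $u=\eta$, and at most $\eps^2-m_1u$ in between. The claim follows by comparison.

For the other two items we introduce variables $(t,z)$ by
\[
y=\eps^2wt,\qquad u=\eps^2(1+t)z,\qquad 0\le t\le T=\eps^{-2}.
\]
Then $V=z(0)$, and \eqref{eq-scalar} becomes
\begin{equation}\label{eq-z}
z_t=H:=wmz-\frac{w+z}{1+t},\qquad z(T)=\frac{\eta}{1+\eps^2}.
\end{equation}
By \eqref{eq-m}, $H_z=w\,\partial_u(mu)-1/(1+t)$ satisfies the hypothesis of Lemma \ref{lem-gronwall} with $\kappa=m_1\min W$.

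To bound the derivatives of $H$, put
\[
\tau=(1+t)^{-1/2},\qquad \ell=\eps(1+t)^{1/2},\qquad \rho=\pm\sqrt{w(1-\tau^2)+z}.
\]
Then
\[
r=\ell\rho,\qquad u=\ell^2z,\qquad \frac{a\eps\ta+cu}{r}=\frac{a\ta\tau+c\ell z}{\rho},
\]
so $H$ is a fixed function of $(z,w,\tau,\ell,p)$. Along our solutions $\tau\le1$ and $\ell^2\le1+\eps^2$. Moreover, \eqref{eq-bound} and the inequality $T\le(1+t)(1+T-t)$ give
\[
\frac{\tau^2}{m_2}\le z\le\frac1{m_1}+\eta(1+T-t)e^{-\kappa(T-t)}.
\]
Thus $z$ is bounded and $\rho^2\ge\min\{w,1/m_2\}$. The denominator of $m$ is at least $2/m_2$. Consequently
\begin{equation}\label{eq-H}
H\text{ is a smooth function of }(z,w,\tau,\ell,p),\text{ evaluated in a fixed compact set.}
\end{equation}

\textbf{Item (b).} Differentiating the condition $u(w)=\eta$ and solving the variational equation of \eqref{eq-scalar}, we get
\begin{equation}\label{eq-dV}
\partial_wV=-\frac{\eta\,m|_{(y,u)=(w,\eta)}-\eps^2}{\eps^4}\,e^{-L/\eps^2},\qquad
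L=\int_0^w\partial_u(mu)\,dy=\frac1T\int_0^T(H_z+\tau^2)\,dt .
\end{equation}
The numerator in \eqref{eq-dV} is smooth and positive up to $\eps=0$. So $\partial_wV<0$, and $\eps^2\log|\partial_wV|+L\to0$ in $C^n(W)$.

For fixed $0<y<w$, \eqref{eq-bound} shows that $u\to0$ and $\theta\to0$ as $p\to p_0$. Then $\partial_u(mu)\to m_0^\pm(y)$ by \eqref{eq-theta}. By \eqref{eq-m} and dominated convergence, $L\to\int_0^wm_0^\pm$ for each $w$.

By \eqref{eq-H}, all derivatives of $H$ in $(z,w)$ are bounded. Neither $T$ nor $z(T)$ depends on $w$. Lemma \ref{lem-gronwall}(a) therefore bounds every $\partial_w^jz$ on $[0,T]$, and the last expression in \eqref{eq-dV} then bounds every $\partial_w^jL$. By the Arzel\`a--Ascoli theorem, $L$ converges in every $C^n(W)$.

\textbf{Item (c).} We apply Lemma \ref{lem-gronwall}(b) to all components of $q=(w,p)$. Since $\partial_\eps\ell=(1+t)^{1/2}$, it follows from \eqref{eq-H} that every derivative of $H$ in $(t,z,q)$ is $O((1+t)^N)$ for some $N$. For the terminal values $\zeta_\beta(q)=(\partial^\beta z)(T(q),q)$, the chain rule gives
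\[
\zeta_{\beta+e_i}=\partial_{q_i}\zeta_\beta-\partial_{q_i}T\cdot\partial^\beta\big[H(t,z(t,q),q)\big]\Big|_{t=T}.
\]
By induction, $\zeta_\beta$ is a polynomial in derivatives of $T=\eps^{-2}$, of $\zeta_0=\eta/(1+\eps^2)$, and of $H$, the latter evaluated at $(T,\zeta_0,q)$. Hence $\zeta_\beta=O(T^N)$ for some $N$.

The lemma now gives $|\partial^\beta z|\le C(1+t)^N$ on $[0,T]$. At $t=0$ this says that every derivative of $V$ is bounded for $\eps>0$. A function on a box with bounded derivatives of all orders extends smoothly across the boundary.
\end{proof}

For the last transition, let $r=\eps R$ and $u=\eps^2v$. Where $v>0$, the orbits of \eqref{eq-ru} are graphs over $R$ and satisfy
\begin{equation}\label{eq-inner}
v\frac{dv}{dR}=2Rv-b(\eps R,p)R+a\ta+\eps\,c(\eps R,\eps^2v,p)\,v .
\end{equation}
We write $v_*=b(0,p)/2>0$.

\begin{lemma}\label{lem-inner}
For $V\in[1/m_2,2/m_1]$, the transition $Q^\pm(V,p)$ from $\sigma_2^\pm$ to $\sigma_3$ is smooth up to $\eps=0$, and $\partial_VQ^\pm>0$. During this transition $v$ stays between two positive constants.
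\end{lemma}

\begin{proof}
We must solve \eqref{eq-inner} from $(R,v)=(\pm\sqrt V,V)$ to $R=0$. This problem depends smoothly on $p$, also at $\eps=0$, so it suffices to consider $p=p_0$. There the equation is $v\,dv/dR=2R(v-v_*)$. As $|R|$ decreases, $v$ stays between $V$ and $v_*$, so the solution reaches $R=0$. By the variational equation, $\partial_VQ^\pm$ is an exponential times the value of $1-(2R)^{-1}dv/dR$ at the initial point. This value is $v_*/V>0$.
\end{proof}

\subsection{The difference map and the main theorem}\label{sec-difference}
The transitions from $\sigma_0$ to $\sigma_3$ and their difference are
\[
P^\pm(y,p)=Q^\pm\big(V^\pm(w^\pm(y,p),p),p\big),\qquad \Delta=P^+-P^- .
\]
By Lemmas \ref{lem-outer}, \ref{lem-slow} and \ref{lem-inner}, they are smooth up to $\eps=0$.

\begin{proposition}\label{prop}
The following statements hold for $y\in K$ and $p$ near $p_0$.
\begin{itemize}
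\item[\textbf{(a)}] For $\eps>0$ we have $\partial_yP^\pm=e^{\Lambda^\pm/\eps^2}$, where $\Lambda^\pm\to J^\pm$ in every $C^n(K)$ as $p\to p_0$.
\item[\textbf{(b)}] If $\eps=\ta=0$, then $\Delta=0$ and $\partial_{\ta}\Delta\ne0$.
\item[\textbf{(c)}] For $\eps>0$, the orbit of $Z_p$ through $(0,y)$ is periodic if and only if $\Delta(y,p)=0$. In that case it is hyperbolic if and only if $\partial_y\Delta\neq0$. Such orbits tend to $\Upsilon^{\bar y}$ in the Hausdorff sense as $(y,p)\to(\bar y,p_0)$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Item (a).} We have $\partial_yP=\partial_VQ\cdot\partial_wV\cdot\partial_yw$, and the last two factors are negative. The first and third factors are smooth and nonzero up to $\eps=0$, so they contribute $O(\eps^2)$ to $\eps^2\log\partial_yP$ in every $C^n(K)$. The claim follows from Lemma \ref{lem-slow}(b), Lemma \ref{lem-outer} and \eqref{eq-J}.

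\textbf{Item (b).} Fix $\delta>0$ with $2\delta^2\le\min W^\pm$. Consider the part of the orbit between $\sigma_1^\pm$ and $\sigma_3$ on which $|r|\le\delta$. Its height is at most $r^2\le w/2$. By \eqref{eq-bound} and Lemma \ref{lem-inner}, $v$ lies between two positive constants there. Thus, for $0\le\pm R\le\delta/\eps$, equation \eqref{eq-inner} reads
\[
\frac{d}{dR}(v-v_*)=\frac{2R}{v}(v-v_*)+\frac{a\ta}{v}+O\big(\eps(1+R^2)\big).
\]
The integrating factor $\omega(R)=\exp\big(-\int_0^R2s\,ds/v(s)\big)$ lies between two fixed Gaussians. Integration gives
\[
P^\pm-v_*=-a\ta\int_0^{\pm\delta/\eps}\frac{\omega}{v}\,dR+O(\eps).
\]
The two integrals have opposite signs. Hence $\Delta=-\ta\,\Theta+O(\eps)$, where $\Theta$ lies between two positive constants $C_1$ and $C_2$. Letting $\eps\to0$, we obtain $C_1|\ta|\le|\Delta(y,0,\ta,\tm)|\le C_2|\ta|$, which proves (b).

\textbf{Item (c).} If $\Delta=0$, the two half-orbits close up. Conversely, $\dot x_2=y$ on $x_2=0$, so $\sigma_3$ is a transversal. A periodic orbit in the plane meets a transversal at most once, so periodicity forces $P^+=P^-$. The return map on $\sigma_0$ is $(P^-)^{-1}\circ P^+$, with multiplier $\partial_yP^+/\partial_yP^-$. This gives the assertion on hyperbolicity.

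The arcs from $\sigma_0$ to $\sigma_1^\pm$ converge to the corresponding parts of $\Upsilon^{\bar y}$, by continuous dependence and transversality to $\Sigma$. By \eqref{eq-bound}, the arcs from $\sigma_1^\pm$ to $\sigma_2^\pm$ converge to the rest of the fast orbit followed by the branch of the critical curve. The remaining arcs shrink to the origin.
\end{proof}

We can now state and prove the main theorem of \cite{DMHP}.

\begin{mtheorem}[Terminal case]\label{thm-main}
Assume \textup{(A0)--(A3)}, and let $\Upsilon^y$, $y\in S_0$, be the canard cycles of Section \ref{sec-candidates}.
\begin{itemize}
\item[\textbf{(a)}] If $J$ has a zero of multiplicity $k$ at $\widetilde y\in S_0$, then, for all $p$ near $p_0$ with $\eps>0$, at most $k+1$ limit cycles of $Z_p$ are Hausdorff close to $\Upsilon^{\widetilde y}$.
\item[\textbf{(b)}] Let $y_0<y_1<\dots<y_k$ be points of $S_0$ such that $J(y_0)\ne0$ and $y_1,\dots,y_k$ are simple zeros of $J$. Then there is a function $\ta(\eps,\tm)$, smooth up to $\eps=0$ and with $\ta(0,\tm)=0$, that has the following property. For small $\eps>0$ and $\tm$ near $\tm_0$, the field $Z_{(\eps,\ta(\eps,\tm),\tm)}$ has $k+1$ hyperbolic limit cycles. As $(\eps,\tm)\to(0,\tm_0)$, they tend to $\Upsilon^{y_0},\dots,\Upsilon^{y_k}$, respectively.
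\end{itemize}
\end{mtheorem}

\begin{remark}
{\rm In \cite{DMHP}, item (b) is stated with $y_1,\dots,y_k$ the complete list of zeros of $J$. In that case $J(y_0)\neq0$ is automatic.}
\end{remark}

\begin{proof}
By Proposition \ref{prop}(a),
\begin{equation}\label{eq-dDelta}
\partial_y\Delta=e^{\Lambda^+/\eps^2}-e^{\Lambda^-/\eps^2}.
\end{equation}
So $\partial_y\Delta$ is a smooth positive multiple of $\Lambda^+-\Lambda^-$, and $\Lambda^+-\Lambda^-\to J$ in every $C^n(K)$.

\textbf{Item (a).} Take for $K$ a neighborhood of $\widetilde y$ on which $J^{(k)}\ne0$. For $p$ near $p_0$, the $k$-th derivative of $\Lambda^+-\Lambda^-$ has no zero in $K$. By Rolle's theorem, $\partial_y\Delta$ has at most $k$ zeros in $K$ and $\Delta$ has at most $k+1$, counted with multiplicity. A limit cycle close to $\Upsilon^{\widetilde y}$ crosses $\sigma_0$, so Proposition \ref{prop}(c) gives the bound.

\textbf{Item (b).} Let $K$ contain $y_0,\dots,y_k$ in its interior. By Proposition \ref{prop}(b) and the implicit function theorem, the equation $\Delta(y_0,p)=0$ has a smooth solution $\ta=\ta(\eps,\tm)$ with $\ta(0,\tm)=0$. We substitute this solution and take $(\eps,\tm)$ close to $(0,\tm_0)$. Since $J(y_0)\ne0$, the zero $y_0$ of $\Delta$ is simple by \eqref{eq-dDelta}.

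For fixed $y>y_0$ we have $\Delta(y)=\mathcal E^+-\mathcal E^-$, where $\mathcal E^\pm=\int_{y_0}^ye^{\Lambda^\pm(s)/\eps^2}ds$. As $\Lambda^\pm\to J^\pm$ uniformly and $J^\pm$ is increasing,
\[
\eps^2\log\mathcal E^\pm\longrightarrow\max_{[y_0,y]}J^\pm=J^\pm(y).
\]
Hence, if $J(y)\ne0$, both $\Delta(y)$ and $\partial_y\Delta(y)$ eventually have the sign of $J(y)$.

Take small disjoint intervals $[y_i-d,y_i+d]$, $1\le i\le k$, to the right of $y_0$, on which $J'\ne0$. Consider one of them, and suppose that $J'<0$ there; the other case is symmetric. Then $\Delta$ is positive at the left endpoint and negative at the right endpoint. Its derivative vanishes exactly once, passing from positive to negative values. So $\Delta$ has exactly one zero in the interval, and this zero is simple. It tends to $y_i$, because $d$ can be taken arbitrarily small. Proposition \ref{prop}(c) turns these $k+1$ simple zeros into the required limit cycles.
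\end{proof}

\subsection{Proof of Theorem \ref{thm-many}}
On $\Sigma$ we have $X_0=(y-1,-1)$ and $Y_0=(y-1,1)$, so both fields have an invisible fold at $(0,1)$. Hence $\xi^\pm$ are defined near a compact interval $K$ lying slightly above $1$, take values in $(0,1)$, and do not depend on $\varphi$.

Let $\varphi$ be monotonic with $\varphi(0)=0$. Then $F=\varphi^2$ and $G=-\varphi$, and all assumptions of Section \ref{sec-candidates} hold with $M_1,M_2$ close to $1$. With $\lambda^\pm=\pm\sqrt{\xi^\pm}$, the substitution $\lambda=\varphi(x_2)$ gives
\[
J=\Psi\circ\lambda^--\Psi\circ\lambda^+,\qquad \Psi(\lambda)=4\int_0^\lambda s\,\varphi'(\varphi^{-1}(s))\,ds .
\]

Up to a constant factor, $\Psi$ can be prescribed. Choose $l<1$ with $\lambda^\pm(K)\subset(-l,l)$, and let $\Psi_0$ be smooth on $[-l,l]$, with $\Psi_0(0)=\Psi_0'(0)=0$ and $\Psi_0'(\lambda)/\lambda>0$. For large $C$, the map $\lambda\mapsto\int_0^\lambda4s\,ds/(C\Psi_0'(s))$ is an increasing diffeomorphism of $[-l,l]$ onto a compact subinterval of $(-1,1)$. Its inverse extends to a monotonic transition function, for which $\Psi=C\Psi_0$ on $[-l,l]$.

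Now pick $y_0<\dots<y_k$ in the interior of $K$. Require that $\Psi_0(\lambda)=\lambda^2$ for $\lambda\le0$ and that
\[
\Psi_0(\lambda^+(y))=\xi^-(y)-\gamma\prod_{i=1}^k(y-y_i),\qquad y\in K.
\]
Both $\lambda^+$ and $\xi^-$ have negative derivative. So, for small $\gamma>0$, the values prescribed on $\lambda^+(K)$ are positive and have positive derivative in $\lambda$, and such a $\Psi_0$ exists. Then $J=C\gamma\prod_{i=1}^k(y-y_i)$ on $K$. Theorem \ref{thm-main}(b), with $\eps$ replaced by $\sqrt\eps$, gives the result for $\alpha(\eps)=\sqrt\eps\,\ta(\sqrt\eps)$. \qed

\end{document}
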